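\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Universality of the spaces of spherical knots in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in each fixed dimension $n\geq 14$, the path components of the space of embeddings $S^{n-2}\hookrightarrow\R^n$ are stably universal: the double suspension of any finite complex is a retract of the suspension of some component. In particular, in every degree $\geq 2$, every finitely generated abelian group splits off the homology of some component. More precisely, the real moment-angle complex of any finite poset is a homotopy retract of a component. The same holds for long knots, and for the classifying spaces of diffeomorphism groups of closed $n$-manifolds.
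\end{abstract}

\maketitle

\section{Introduction}
This paper is about the path components of the following spaces of smooth embeddings:
\begin{equation}\label{eq:spaces}
\Emb_\p(\R^{n-2},\R^n)\longrightarrow \Emb(S^{n-2},\R^n)\longrightarrow \Emb(S^{n-2},S^n).
\end{equation}
The first one is the space of \emph{long knots}, which agree with the linear inclusion away from a compact set. The first map ties a long knot into a small piece of the standard sphere, and the second one is induced by $\R^n\subset S^n$.

In codimension at least three, the homotopy types of such spaces are very constrained. Long knots form iterated loop spaces \cite{BW,DT}. Turchin and Willwacher \cite{TW} proved that, modulo immersions, the space of spherical knots is a principal bundle over a sphere with the space of long knots as its fiber. Thus all its components are equivalent, and their rational type is given by a hairy graph-complex \cite{FTW,TW}. They also pointed out that this picture breaks down in codimension two \cite[Section~4.2]{TW}. One is led to ask what the components look like in that case.

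For $n=3$ there is a complete answer, due to Hatcher and Budney \cite{Ha,Bu1,Bu3}. The components of the space of long knots are aspherical, and are assembled from circles and configuration spaces of the plane. For $n\geq 4$, the recent progress that we know of concerns the component of the unknot, see \cite{BG,Wa,BRW,LM,Ir}. The set of all components is known to be complicated \cite{Ke,GGS}, and it is not a group \cite[Proposition~5.11]{Bu2}. We show that the components themselves obey a ``Murphy's law'' in the sense of Vakil \cite{Va}: after suspension they contain every finite complex, although the dimension $n$ is kept fixed.

For a finite non-empty poset $P$ put
\[
\cR_P=\bigl\{x\in[0,1]^P \;:\; \{v: 0<x_v<1\}\text{ is a chain in }P\bigr\}.
\]
This is the real moment-angle complex of the order complex $|P|$. It is a finite aspherical complex, and it is a closed $k$-manifold if $|P|$ is a PL sphere of dimension $k-1$, see \cite[Chapter~1]{Da}.

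\begin{thm}\label{thm:main}
Let $n\geq 14$. For every finite non-empty poset $P$ there is a long knot $f\colon\R^{n-2}\hookrightarrow\R^n$ such that $\cR_P$ is a homotopy retract of the component $\cK_f$ of $f$ in each of the three spaces~\eqref{eq:spaces}. In particular, for every finite complex $K$ there is a knot $f$ such that $\Sigma^2K$ is a homotopy retract of $\Sigma\cK_f$.
\end{thm}

Consequently there is no restriction on the torsion or on the stable cohomology operations that occur in these spaces, and closed aspherical manifolds of all dimensions are retracts of them, see Corollary~\ref{cor:stable}. Corollary~\ref{cor:diff} is the analogous statement for $B\Diff(M)$, where $M$ ranges over closed manifolds of the fixed dimension $n$.

The main difficulty is that $n$ does not depend on $P$. We need families of knots over a base of arbitrarily large dimension, so general position is of no use. Instead we build, from nested rotations of discs in a four-dimensional half-space, a family of handlebodies over the classifying space of a right-angled Artin group $G$. It has two sections, whose relative position traces out all of $G$. We then enlarge the fibers to knot complements in such a way that this relative position can be read off from the knot group.

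Several ingredients are classical. The passage from a homology circle to a knot is Kervaire's construction \cite{Ke}, performed in families. The rotations are motions of rings as in \cite{BH}, and the relations between them follow from McCool's \cite{Mc}. The use of finite subgroups to control the automorphisms of a group goes back at least to Miller and Schupp \cite{MS}. The second statement of the theorem follows from the first by the splitting of Bahri, Bendersky, Cohen and Gitler \cite{BBCG}.

In Section~\ref{s:knots} we reduce the theorem to the construction of a group and of a bundle. These are carried out in Sections~\ref{s:group} and~\ref{s:bundle}. In Section~\ref{s:last} we discuss what the theorem leaves open.

\section{Families of knots}\label{s:knots}
From now on $P$ is fixed. A \emph{bundle of manifolds} is a locally trivial bundle whose structure group consists of diffeomorphisms. Corners are rounded without mention. Loops are composed so that monodromy is a homomorphism.

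\subsection{Proof of Theorem~\ref{thm:main}}
Let $G$ be the right-angled Artin group with generators $c_v$, $v\in P$, and relations $[c_u,c_v]=1$ for $u<v$. Its Salvetti complex
\[
S_P=\bigl\{x\in(\R/\Z)^P : \{v: x_v\neq 0\}\text{ is a chain}\bigr\}
\]
is a $K(G,1)$, see \cite{Ch}. Choose distinct primes $p_v$, $v\in P$, and put
\begin{gather*}
G'=\ker\Bigl(G\to\prod_v\Z/p_v\Bigr),\\
X=\Bigl\{x\in\prod_v\R/p_v\Z : \{v: x_v\notin \Z/p_v\Z\}\text{ is a chain}\Bigr\}.
\end{gather*}
Here $c_v$ is sent to the generator of the $v$-th factor. The space $X$ is a finite cover of $S_P$ and is a $K(G',1)$. It contains $\cR_P$. Applying $x\mapsto\min(1,|x|)$ to each coordinate retracts $X$ onto $\cR_P$. So it suffices to show that $X$ is a homotopy retract of a component.

Denote by $g\mapsto\bar g$ the anti-automorphism of $G$ that fixes all $c_v$. It preserves $G'$. The theorem follows from three propositions.

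\begin{prop}\label{prop:group}
There exist a group $\pi$, an element $t$ that normally generates $\pi$, automorphisms $\theta_g$ of $\pi$ for $g\in G'$, and a homomorphism
\[
\delta\colon\Out(\pi)\to G'
\]
such that $\delta(\theta_g)=g^{-1}$.
\end{prop}

In the next two statements $\pi$, $t$ and $\theta_g$ are those constructed in Section~\ref{s:group}.

\begin{prop}\label{prop:bundle}
For $n\geq 14$ there is a bundle $N\to X$ of compact $(n+1)$-manifolds with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\pi_1\p N_x\cong\pi_1N_x\cong\pi$, where the first isomorphism is induced by the inclusion, and $t\colon S^1\to N_x$ is a homology equivalence.
\item There is a fiberwise embedding $X\times S^1\times D^{n-1}\hookrightarrow\p N$ whose core represents~$t$.
\item The monodromy along $g\in G'$ is the class of $\theta_{\bar g}$ in $\Out(\pi)$.
\end{enumerate}
\end{prop}

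\begin{prop}\label{prop:kervaire}
For $n\geq14$ there is a map $X\to\Emb_\p(\R^{n-2},\R^n)$ such that the knots in its image have group $\pi$, and the monodromy of their complements along $g\in G'$ is the class of $\theta_{\bar g}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be a knot in the image of the map of Proposition~\ref{prop:kervaire}. The maps~\eqref{eq:spaces} do not change the fundamental group of the complement or the monodromy. Let $\cK_f$ be the component of $f$ in any of the three spaces. By isotopy extension we have a homomorphism $\pi_1\cK_f\to\Out(\pi)$. Its composite with $\delta$ is induced by a map $\cK_f\to K(G',1)=X$. The composite $X\to\cK_f\to X$ induces the automorphism $g\mapsto\bar g^{-1}$ of $G'$, so it is a homotopy equivalence. This proves the first statement.

For the second one, we may assume that $K$ is a simplicial complex, and we take $P$ to be its poset of faces, so that $|P|\cong K$. By \cite[Theorem~2.21]{BBCG}, applied to the pair $(D^1,S^0)$, one has
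\[
\Sigma\cR_P\simeq\bigvee_{\emptyset\neq Q\subset P}\Sigma^2|Q|,
\]
where $Q$ runs through the full subposets. The summand with $Q=P$ is $\Sigma^2K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kervaire}, assuming Proposition~\ref{prop:bundle}]
Attach a $2$-handle to every fiber of $N$ along the embedding~(ii). Since $t$ normally generates $\pi$, property~(i) shows that the new fibers are contractible and have simply connected boundary. They are therefore discs \cite{Sm}, and their boundaries form a bundle of $n$-spheres over $X$. This bundle contains the trivial subbundle $X\times D^2\times S^{n-2}$ coming from the handle. In each fiber, the complement of the belt sphere $0\times S^{n-2}$ is $\p N_x$ with a circle removed. So it has fundamental group $\pi$, and its monodromy is given by~(iii).

Inside $D^2\times S^{n-2}$ choose a small ball meeting the belt sphere in an unknotted disc, and remove its interior from every fiber. We obtain a bundle of $n$-discs with trivialized boundary. It contains $X\times D^{n-2}$, embedded in the standard way near the boundary. The disc bundle is classified by a map $\xi\colon X\to B\Diff_\p(D^n)$. The target is a connected $H$-space under boundary connected sum, so $\xi$ has an inverse. Form the fiberwise boundary connected sum with this inverse, away from the knot. This changes neither the knot group nor the monodromy, and the disc bundle becomes trivial relative to its boundary. A trivialization turns $X\times D^{n-2}$ into a family of long knots.
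\end{proof}

\subsection{Corollaries for the homotopy types}

\begin{cor}\label{cor:stable}
Fix $n\geq14$ and one of the spaces~\eqref{eq:spaces}.
\begin{itemize}
\item Given finitely generated abelian groups $A_2,\dots,A_r$, there is a component whose $k$-th integral homology group has $A_k$ as a direct summand for all $2\leq k\leq r$.
\item Every finite spectrum is, up to a shift, a wedge summand of the suspension spectrum of a component.
\item For every $k\geq1$, some component has a closed aspherical $k$-manifold as a homotopy retract.
\end{itemize}
\end{cor}

\begin{proof}
For the first statement, take for $K$ a wedge of Moore complexes with $\tilde H_{k-1}(K)=A_k$. For the second, recall that any finite spectrum is a shift of some $\Sigma^\infty K$. For the third, take the poset of proper non-empty faces of a $k$-simplex.
\end{proof}

\begin{cor}\label{cor:diff}
Let $n\geq14$. For every finite non-empty poset $P$ there is a closed $n$-manifold $M$ such that $\cR_P$ is a homotopy retract of $B\Diff(M)$. Hence every statement of Corollary~\ref{cor:stable} also holds for the classifying spaces of diffeomorphism groups of closed $n$-manifolds.
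\end{cor}

\begin{proof}
Take $M=\p N_x$. By Propositions~\ref{prop:group} and~\ref{prop:bundle}, the composite
\[
X\to B\Diff(M)\to B\Out(\pi)\to BG'
\]
is an equivalence.
\end{proof}

\section{The knot group}\label{s:group}
Here we prove Proposition~\ref{prop:group}. We use the basic facts about groups acting on trees \cite{Se}, in particular that a finite group always fixes a vertex.

\subsection{Definition}
Let $J=\SL_2(\F_5)$ be the binary icosahedral group. For $v\in P$ put $H_v=J*J$, and let $y_v,y_v'$ be the central involutions of the two factors. Let $G^+$ be the graph product of the groups $H_v$, that is, their free product modulo the relations $[H_u,H_v]=1$ for $u<v$. The element $y_vy_v'$ has infinite order. By the normal form theorem for graph products \cite{Gr}, the assignment $c_v\mapsto y_vy_v'$ therefore embeds $G$ in $G^+$. Put
\[
\cY=\{y_v,y_v':v\in P\},\qquad I=\cY\sqcup\{0\},
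\]
and define subgroups $G_i\subset G^+$, $i\in I$, by $G_0=G'$ and $G_y=\langle y\rangle$.

Write $L(k)=\SL_2(\F_{4^k})$. We need the following standard facts, see \cite[II.8.27 and V.25.7]{Hu} and \cite[Section~3.3]{Wi}.
\begin{itemize}
\item $L(k)$ is simple and contains $L(1)\cong A_5$, which is a quotient of $J$. For $k\geq2$ one has $H_2(L(k);\Z)=0$.
\item $L(j)$ embeds in $L(k)$ only if $j$ divides $k$. This follows from the order formula $|L(k)|=4^k(4^{2k}-1)$.
\item For a prime $q$, the subgroup $L(q)\subset L(q^2)$ is maximal, hence equal to its normalizer. Every automorphism of $L(q^2)$ is a field automorphism followed by an inner one, so it carries $L(q)$ to a conjugate.
\end{itemize}
Choose distinct primes $q$ and $q_i$, $i\in I$, and put
\[
E=L(q),\qquad C_i=L(q_i),\qquad A=L(q_0^2)\supset C_0.
\]
We call these groups \emph{markers}. Let
\[
B=G^+*E,\qquad Z_i=G_i*E\subset B.
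\]
Let $\Pi$ be obtained from $B$ by amalgamating $Z_i\times C_i$ along $Z_i$ for every $i\in I$, and then amalgamating $A$ along $C_0$. Thus $\Pi$ is the fundamental group of a tree of groups. Let $\Phi\subset\Pi$ be generated by $G^+$ and the subgroups $L(1)$ of $E$ and of all $C_i$. Finally, put
\begin{equation}\label{eq:pi}
\pi=\bigl\langle\, \Pi,\ t \;\big|\; [\Phi,\,t\Phi t^{-1}]=1\,\bigr\rangle .
\end{equation}
This is the fundamental group of a graph of groups with two vertices, carrying $\Pi$ and $\Phi\times\Phi$, and two edges, both carrying $\Phi$. In particular $\Pi\subset\pi$.

If $t$ is set equal to $1$, the perfect group $\Phi$ becomes abelian, hence trivial. Then $G^+$ dies, and so do the markers, as they are simple. So $t$ normally generates $\pi$.

For $g\in G'$, let $\theta_g$ be the identity on $B$, on all $C_i$ and on $t$, and let $\theta_g(a)=gag^{-1}$ for $a\in A$. Since $g$ centralizes $C_0$, this defines an automorphism of $\pi$.

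\subsection{Finite subgroups}

\begin{lemma}\label{l:markers}
\begin{enumerate}[label=(\alph*)]
\item A subgroup of $\Pi$ isomorphic to $E$, $A$ or $C_y$, $y\in\cY$, is conjugate to it in $\Pi$. A subgroup isomorphic to $C_0$ is conjugate into $A$.
\item In $\Pi$, the normalizer of $A$ is $A$, and the centralizer of $C_i$ is $Z_i$.
\item A subgroup of $\pi$ isomorphic to a marker fixes exactly one vertex in the Bass--Serre tree of~\eqref{eq:pi}. The stabilizer of this vertex is conjugate to $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $G^+$ splits as $G^+_{P\setminus v}*_{L}(L\times H_v)$, where $G^+_{P\setminus v}$ is the graph product over $P\setminus\{v\}$ and $L$ is its subgroup generated by the $H_u$ with $u$ comparable to $v$. By induction, every finite simple subgroup of $G^+$ embeds in $J$. So $G^+$ contains no copy of a marker.

Let $M\subset\Pi$ be isomorphic to a marker. After conjugation it lies in $B$, in some $Z_i\times C_i$, or in $A$. If it lies in $B$, it is conjugate into $E$, and so it is a conjugate of $E$. If it lies in $Z_i\times C_i$, each of its two projections is trivial or injective. No marker embeds in both $E$ and $C_i$, so $M\subset Z_i\subset B$ or $M=C_i$. If it lies in $A$, then $M=A$ or $M\cong C_0$.

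(b) Consider the Bass--Serre tree of $\Pi$. The groups $A$ and $C_y$ do not embed in the adjacent edge groups, so each fixes a single vertex. Their normalizers are therefore $A$ and $Z_y\times C_y$. The group $C_0$ fixes the vertex $w$ of $Z_0\times C_0$. It fixes the edges from $w$ to vertices of type $A$, and no other edge at $w$. As $C_0$ is its own normalizer in $A$, it fixes only one edge at each of these vertices. So $w$ is the only fixed vertex of its type, and the normalizer of $C_0$ is $Z_0\times C_0$. The statement about centralizers follows because $C_i$ has trivial center.

(c) Killing $G^+$ defines a homomorphism $\Pi\to E\times A\times\prod_{y\in\cY}C_y$. By~(a) it is injective on every copy of a marker. It maps $\Phi$ into a product of copies of $A_5$. Since the markers are simple and larger than $A_5$, neither $\Phi$ nor $\Phi\times\Phi$ contains a copy of one. So such a copy fixes no edge and no vertex of type $\Phi\times\Phi$.
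\end{proof}

By (c), the normalizer in $\pi$ of any copy of a marker in $\Pi$ is contained in $\Pi$. In particular, (b) holds in $\pi$ as well.

\subsection{Automorphisms}

\begin{proof}[Proof of Proposition~\ref{prop:group}]
Let $r\colon\Pi\to G^+$ be the retraction that kills all markers, and let $\mathcal N\subset\Pi$ be the normalizer of $E$ in $\pi$. The map $r$ factors through the retraction $\Pi\to B$ that kills $A$ and all $C_i$, and $E$ is its own normalizer in $B$. Hence
\[
r(\mathcal N)=1 .
\]
By Lemma~\ref{l:markers}, every class in $\Out(\pi)$ is represented by an automorphism $\theta$ with $\theta(E)=E$. Such a representative is unique up to conjugation by an element of $\mathcal N$. We consider only such $\theta$.

Each $\theta(C_i)$ centralizes $E$, so it lies in $\Pi$. The group $\theta(A)$ fixes the same vertex as its subgroup $\theta(C_0)$, so it lies in $\Pi$ too. By Lemma~\ref{l:markers}(a) there are $g_i\in\Pi$, $i\in I$, with
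\[
\theta(A)=g_0Ag_0^{-1},\qquad \theta(C_y)=g_yC_yg_y^{-1}.
\]
Every automorphism of $A$ carries $C_0$ to a conjugate. After multiplying $g_0$ on the right by an element of $A$, we may therefore assume that also $\theta(C_0)=g_0C_0g_0^{-1}$. Passing to centralizers gives
\[
\theta(Z_i)=g_iZ_ig_i^{-1}\qquad\text{for all } i\in I.
\]
In particular, $g_i^{-1}Eg_i\subset Z_i=G_i*E$. This subgroup is conjugate to $E$ inside $Z_i$, and so
\begin{equation}\label{eq:gi}
g_i\in\mathcal N Z_i .
\end{equation}

For $i=0$ this shows that $d(\theta):=r(g_0)$ lies in $r(Z_0)=G'$. The condition $\theta(A)=g_0Ag_0^{-1}$ determines $g_0$ up to right multiplication by $A$, so $d(\theta)$ is well defined. For $i=y$ we get $r\theta(Z_y)=r(Z_y)=\langle y\rangle$. Since $r\theta(E)=1$, it follows that $r\theta(y)=y$.

Let $\Pi_1\subset\Pi$ be generated by $\mathcal N$, $A$ and $\cY$. We have shown that $\theta(\Pi_1)\subset\Pi$, and that $r\theta=r$ on $\Pi_1$. Note that $Z_0\subset\Pi_1$, because $E\subset\mathcal N$ and $G'\subset\langle\cY\rangle$. Let $\theta'$ be a second automorphism preserving $E$, with associated element $g_0'$. By~\eqref{eq:gi}, $g_0'\in\Pi_1$. The group $\theta\theta'(A)$ is the conjugate of $A$ by $\theta(g_0')g_0$, whence
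\[
d(\theta\theta')=r\theta(g_0')\,r(g_0)=d(\theta')\,d(\theta).
\]
If $\theta$ is conjugation by an element of $\mathcal N$, then $d(\theta)=1$. So $\delta(\theta)=d(\theta)^{-1}$ defines a homomorphism $\Out(\pi)\to G'$. Clearly $d(\theta_g)=g$.
\end{proof}

\section{A family of homology circles}\label{s:bundle}
Here we prove Proposition~\ref{prop:bundle}. Call a fibration over a finite complex \emph{$d$-tame} if it is fiber homotopy equivalent to a locally trivial family of compact codimension zero submanifolds of $\R^d$. A $d$-tame fibration is $(d+1)$-tame. The fiberwise product of a $d$-tame and an $e$-tame fibration is $(d+e)$-tame. A constant family of finite $k$-complexes is $(2k+1)$-tame.

\subsection{Moving discs}\label{ss:discs}
Let $\HH=\R^3\times[0,\infty)$. For $v\in P$ choose disjoint round three-dimensional half-balls $\beta_v\subset\HH$ standing on $\p\HH$. The boundary of $\beta_v$ consists of a flat disc in $\p\HH$ and a hemisphere $\Delta_v$. Choose a point $o\in\p\HH$ and arcs $a_v\subset\p\HH$ from $o$ to $\p\Delta_v$. The arcs meet one another only at $o$, and meet the half-balls only at their other endpoints. Put
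\[
\Lambda_u=\Delta_u\cup a_u\cup\bigcup_{w>u}(a_w\cup\beta_w).
\]
Then $\Lambda_w\subset\Lambda_u$ for $u<w$, and $\Lambda_u$ misses $\beta_w$ unless $w\geq u$.

One can shrink the half-balls in $\Lambda_u$, and then the tree formed by the arcs, into a thin tubular neighborhood of $\Delta_u$. This can be done by an isotopy of $\HH$ that fixes $\Delta_u$ and is supported arbitrarily close to $\Lambda_u$. Reversing it, we see that every neighborhood of $\Lambda_u$ contains a tubular neighborhood of $\Delta_u$ which is itself a neighborhood of $\Lambda_u$. Working upwards through $P$, we can thus choose tubular neighborhoods $T_u=\Delta_u\times D^2(2)$, with inner parts $V_u=\Delta_u\times D^2(1)$, such that
\begin{itemize}
\item $V_u$ is a neighborhood of $\Lambda_u$;
\item $T_u\cap\beta_w=\emptyset$ unless $w\geq u$;
\item $T_w\subset V_u$ for $u<w$.
\end{itemize}
Let $\varphi_u^s$ be the flow on $\HH$ that rotates the normal coordinate $z\in D^2(2)$ of $T_u$ by the angle $2\pi s\,\kappa(|z|)$, where $\kappa=1$ on $[0,1]$ and $\kappa=0$ near $2$. The diffeomorphism $\tau_u=\varphi_u^1$ is the identity on $V_u$ and outside $T_u$.

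Choose disjoint thin tubular neighborhoods $\nu_w$ of the discs $\Delta_w$, not containing $o$, such that $\nu_w\subset V_u$ for $w\geq u$ and $\nu_w\cap T_u=\emptyset$ otherwise. Let $O=\{o\}\cup\bigcup_w\nu_w$. For a chain $u_1<\dots<u_k$ and $x\in[0,1]^k$, put
\[
\psi_x=\varphi_{u_1}^{x_1}\circ\dots\circ\varphi_{u_k}^{x_k}.
\]
The flows to the right of $\varphi_{u_j}$ are supported in $V_{u_j}$. Hence they keep $O$ inside $V_{u_j}\cup(\HH\setminus T_{u_j})$, where $\tau_{u_j}$ is the identity. So $\psi_x|_O$ does not change when $x_j=1$ is replaced by $x_j=0$. We conclude that \emph{$\psi_x|_O$ is a continuous family of embeddings parametrized by $x\in S_P$.}

Fix a large four-dimensional half-ball $\BB\subset\HH$ containing all $T_u$ well inside, and a point $s_0$ on its curved boundary. For a downward closed subset $D\subset P$, let $U_D\to S_P$ be the bundle with fibers
\[
\BB\setminus\psi_x\Bigl(\bigcup_{w\in D}\operatorname{int}\nu_w\Bigr).
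\]
We write $U=U_P$, and $U_{<v}$, $U_{\leq v}$ for the subsets $\{u<v\}$, $\{u\leq v\}$. The fibers of $U_D$ are boundary connected sums of copies of $S^1\times D^3$, so they are aspherical. Over the base point of $S_P$, their fundamental group at $s_0$ is the free group $F_D$ on the meridians $\ell_w$, $w\in D$. The class of a loop is the word that records its crossings with the $\beta_w$. We orient $\ell_u$ in the direction of the rotation $\varphi_u^s$, and write $F=F_P$.

Besides the constant section $s_0$, the bundle $U$ has the section $s_\infty(x)=\psi_x(o)$. Let $\gamma$ be a path from $s_0$ to $o$ that misses all half-balls. Let $\rho\colon F\to G$ be given by $\rho(\ell_w)=c_w$.

\begin{lemma}\label{l:monodromy}
The monodromy along $c_u$ is given by
\[
\tau_u(\ell_w)=\begin{cases}\ell_u\ell_w\ell_u^{-1},& w\geq u,\\ \ell_w,&\text{otherwise,}\end{cases}
\qquad\qquad \tau_u(\gamma)=\ell_u\gamma .
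\]
Consequently $\rho$ and the inclusions $F_D\subset F$ are invariant under monodromy. The monodromy along $g\in G$ takes $\gamma$ to $\phi(g)\gamma$, where $\phi(g)\in F$ satisfies $\rho\phi(g)=\bar g$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a path that misses all half-balls and goes from $s_0$ to a point $z$ lying in $V_u$ or outside $T_u$. Since $\tau_u$ is the identity near $\beta_w$ for $w\neq u$, the path $\tau_u\alpha$ misses these half-balls. The homotopy $\varphi^s_u\alpha$ avoids $\Delta_u$. Hence the intersection number of $\tau_u\alpha$ with $\beta_u$ is the number of turns that $z$ makes around $\Delta_u$. So $\tau_u\alpha\simeq\ell_u\alpha$ if $z\in V_u$, and $\tau_u\alpha\simeq\alpha$ if $z\notin T_u$. Applying this to $\gamma$, and to the paths leading to small meridians of the $\Delta_w$, gives the formulas.

The same argument applies to $U_D$. If $u\notin D$, then no $w\in D$ satisfies $w\geq u$, so $F_D\subset F$ is equivariant. The map $\rho$ is invariant because $c_u$ and $c_w$ commute for $w\geq u$. Finally, writing $\tau_g$ for the monodromy along $g$, we have $\phi(gh)=\tau_g(\phi(h))\,\phi(g)$. Thus $\rho\phi$ is an anti-homomorphism that fixes the generators.
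\end{proof}

The space of pointed maps between two aspherical fibers has contractible components, indexed by the homomorphisms of fundamental groups. Hence every monodromy invariant homomorphism is induced by a fiberwise pointed map. Put $p=\prod_v p_v$. We obtain fiberwise maps
\[
j_v\colon U_{\leq v}\to U,\qquad \lambda_v\colon U_{\leq v}\to S^1,\qquad \chi\colon U\to S^1,
\]
where $j_v$ induces the inclusion, $\lambda_v$ has degree $1$ on $\ell_v$ and degree $0$ on the other generators, and $\chi$ has degree $p/p_w$ on $\ell_w$. We take $\chi$ to be smooth along the fibers and equal to $1$ near $s_0$.

Now pull everything back to $X$, and define
\[
U'=\{(y,z)\in U\times S^1: z^p=\chi(y)\}.
\]
This is a fiberwise connected $p$-fold cover of $U$, pointed by $(s_0,1)$. As the $p_w$ are distinct primes, its fibers have fundamental group $F'=\rho^{-1}(G')$. For $g\in G'$ one has $\phi(g)\in F'$. Therefore the endpoint of the lift of $\gamma$ extends to a section $s'_\infty$ of $U'\to X$ that lifts $s_\infty$.

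The bundles $U_D$ are $4$-tame. The bundle $U'$ is $5$-tame, since it is a fiberwise hypersurface in $U\times S^1\subset X\times\BB\times S^1$, and $\BB\times S^1$ embeds in $\R^5$. In both cases the family of domains is constant near the base section. This section lies on the boundary of the fixed region $\BB$, respectively $\BB\times S^1$, and so it can be joined by a constant tube to any constant domain placed outside that region. Hence the wedge of one of these bundles with a constant family is $d$-tame whenever both summands are.

\subsection{The homotopy type of the fibers}\label{ss:fibers}
Let $W_J$ be a spine of the punctured Poincar\'e sphere. It is an acyclic $2$-complex with fundamental group $J$. The punctured Poincar\'e sphere embeds in $\R^4$, being the fiber of the $5$-twist spun trefoil \cite{Ze}. So every finite wedge of copies of $W_J$ is $4$-tame. Put $W_v=W_J\vee W_J$, so that $\pi_1W_v=H_v$.

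Every marker is generated by conjugates of $A_5$, so it is a quotient of the fundamental group of a wedge of copies of $W_J$. Fix such a wedge $W$ together with a surjection $\pi_1W\to C_0$. Any homomorphism from the fundamental group of a $2$-complex is induced by a map, and we use this to define maps out of these wedges.

Every marker $M$ is also the fundamental group of a finite acyclic $3$-complex $W_M$. Indeed, as $H_1(M)=H_2(M)=0$, the second homology of a presentation complex is free and spherical, and one can attach $3$-cells along a basis.

We first construct a fixed complex $Y_0$. Start with the wedge of a circle representing $t$, of all $W_v$, of $W_E$ and of all $W_{C_i}$. Then impose the relations
\begin{equation}\label{eq:rel}
\begin{gathered}
[H_u,H_v]=1\ \ (u<v),\qquad [E,C_i]=1\ \ (i\in I),\\
[C_y,y]=1\ \ (y\in\cY),\qquad [\Phi,t\Phi t^{-1}]=1,
\end{gathered}
\end{equation}
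where $\Phi$ stands for the subgroup generated by the $H_v$ and the copies of $L(1)$ in $E$ and the $C_i$. In each relation the first group is the image of $\pi_1W_1$ for a wedge $W_1$ of copies of $W_J$. The second is the image of $\pi_1W_2$ for a finite wedge of circles $W_2$. To impose the relation, attach $W_1\times W_2$ along a cellular map defined on $W_1\vee W_2$. Since $W_1$ is acyclic, this does not change the homology. The result $Y_0$ is a finite $3$-complex, and $t\colon S^1\to Y_0$ is a homology equivalence.

Next we define a fibration $Y$ over $X$ as a fiberwise tree of spaces. Each edge of the tree stands for a double mapping cylinder. The central vertex is $Y_0\vee U$.
\begin{enumerate}
\item For each $v\in P$, attach $U_{<v}\times W_v$ to the center, with edge space $U_{\leq v}\vee W_v$. The edge space maps to the center by $j_v$ and the inclusion $W_v\subset Y_0$. It maps to $U_{<v}\times W_v$ by $w\mapsto(s_0,w)$ on $W_v$. On $U_{\leq v}$ the map has the two components
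\[
U_{\leq v}\subset U_{<v}\qquad\text{and}\qquad U_{\leq v}\xrightarrow{\ \lambda_v\ }S^1\xrightarrow{\ c_v\ }W_v .
\]
\item Attach $U'\times W$ to the center, with edge space $U'\vee W\subset U'\times W$. The edge space maps to the center by the covering $U'\to U$ and by the map $W\to W_{C_0}\subset Y_0$.
\item Attach $W_A$ to $U'\times W$, with edge space $W$. It maps to $U'\times W$ by $w\mapsto(s'_\infty,w)$, and to $W_A$ by a map inducing $\pi_1W\to C_0\subset A$.
\end{enumerate}

\begin{lemma}\label{l:fibers}
The map $t\colon S^1\to Y_x$ is a homology equivalence, $\pi_1Y_x\cong\pi$, and the monodromy along $g\in G'$ is $\theta_{\bar g}$. All vertex spaces of $Y$ are $9$-tame, and all edge spaces are $5$-tame.
\end{lemma}

\begin{proof}
The reduced homology of a fiber of $Y_0\vee U$ is concentrated in degree one, with basis $t$ and the $\ell_v$. The map $U_{\leq v}\vee W_v\to U_{<v}\times W_v$ is surjective on the homology of the fibers, with kernel spanned by $\ell_v$. So step~(1) kills exactly the classes $\ell_v$ and creates no new homology. Steps~(2) and~(3) do not change the homology, because $W$ and $W_A$ are acyclic.

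The fundamental group is computed by van Kampen's theorem, starting from $\pi_1Y_0*F$. Step~(1) imposes $\ell_v=c_v$ and $[\ell_u,H_v]=1$ for $u<v$. The latter relations then follow from~\eqref{eq:rel}. So the group becomes $\pi_1Y_0$, and $F$ maps to it through $\rho$. Step~(2) imposes $[G',C_0]=1$. Step~(3) amalgamates $A$ along $C_0$, where we use the lift of $\gamma$ to move the base point. Together with~\eqref{eq:rel}, this is a presentation of the group~\eqref{eq:pi}.

The monodromy along $g$ is the identity on the image of $\pi_1Y_0$, because $Y_0$ is constant. The piece $W_A$ is constant too, but the path leading to it changes from $\gamma$ to $\phi(g)\gamma$. So the monodromy conjugates $A$ by $\rho\phi(g)=\bar g$. These two subgroups generate $\pi$, and hence the monodromy is $\theta_{\bar g}$.

The vertex spaces $Y_0\vee U$, $U_{<v}\times W_v$, $U'\times W$ and $W_A$ are tame in dimensions $7$, $8$, $9$ and $7$. The three kinds of edge spaces are tame in dimensions $4$, $5$ and $4$.
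\end{proof}

\subsection{Thickening}
It remains to replace $Y$ by a bundle of manifolds. The point of the next lemma is that neither the base nor the size of the tree affects the dimension.

\begin{lemma}\label{l:thick}
Consider a finite tree of fibrations with connected fibers over a finite complex. Assume that the vertex spaces are $d$-tame and the edge spaces are $e$-tame, where $d,e\geq3$. Then its fiberwise homotopy colimit is fiber homotopy equivalent to a bundle $N$ of compact $(d+e+1)$-manifolds such that $\p N_x\to N_x$ is an isomorphism on $\pi_1$.
\end{lemma}

\begin{proof}
Replace the vertex spaces by families $V$ of domains in $\R^d$, and the edge spaces by families $Q$ of domains in $\R^e$. The base is compact, so after scaling and translating we may assume that the different $Q$ lie in disjoint balls in the interior of $D^e$. Deform each structure map $h\colon Q\to V$ to one that is smooth along the fibers and lands in their interiors. For small $\epsilon>0$, the formula
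\[
(q,\xi)\longmapsto\bigl(h(q)+\epsilon\xi,\ q,\ 1\bigr)
\]
defines a fiberwise codimension zero embedding of $Q\times D^d$ into $V\times D^e\times\{1\}$. The embeddings that belong to different edges are disjoint. Use them to glue the two ends of each $Q\times D^d\times[0,1]$ to the corresponding pieces $V\times D^e\times[0,1]$. The result $N$ is a bundle by isotopy extension, and it is fiber homotopy equivalent to the homotopy colimit.

The boundary $\p N_x$ is again a tree of spaces. Its edge spaces are $\p(Q_x\times D^d)$, with fundamental group $\pi_1Q_x$. Its vertex spaces are obtained from $\p(V_x\times D^{e+1})$ by removing tubular neighborhoods of submanifolds of codimension $d\geq3$, so they have fundamental group $\pi_1V_x$. The last claim follows from van Kampen's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bundle}]
Apply Lemma~\ref{l:thick} to $Y$ with $d=9$ and $e=n-9\geq5$. Properties~(i) and~(iii) follow from Lemma~\ref{l:fibers}. The family of domains representing the central vertex contains a constant domain $V_0\subset\R^9$ which is a neighborhood of $Y_0$. Nothing is glued to the bottom face, so $X\times V_0\times D^e\times\{0\}$ is a trivial subbundle of $\p N$. Choose an embedded circle in the interior of $V_0\times D^e\subset\R^n$ that represents $t$. A tubular neighborhood of it gives~(ii).
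\end{proof}

\section{Other dimensions and codimensions}\label{s:last}

\subsection{Codimension at least three}
Theorem~\ref{thm:main} has no analogue for long knots of codimension at least three. Their components have abelian fundamental groups, whereas $\cR_P$ is the edge graph of a cube when $P$ consists of three incomparable elements.

\subsection{Small dimensions}
The bound $n\geq14$ comes from Lemma~\ref{l:thick}, and we have no reason to think that it is optimal. We do not know whether the theorem holds for $4\leq n\leq13$. Our retractions factor through $B\Out(\pi)$. For this reason the method only produces aspherical retracts, and it cannot remove the suspension from the second statement of Theorem~\ref{thm:main}.

\subsection{Goodwillie--Weiss calculus}
For long knots modulo immersions, the limit of the rationalized Goodwillie--Weiss tower is a product of Eilenberg--MacLane spaces even in codimension two \cite{FTW}, \cite[Section~4.3]{TW}. In particular all its components are equivalent. This is in sharp contrast with Theorem~\ref{thm:main}. However, we have not shown that our families are null-homotopic as families of immersions, and we make no claim about the spaces of embeddings modulo immersions.

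\end{document}
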